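\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\CC{{\mathbf C}}
\newcommand\RR{{\mathbf R}}
\newcommand\spr[1]{\langle#1\rangle}
\newcommand\bn{{B^n}}
\newcommand\pbn{{\partial B^n}}
\newcommand\Dh{\Delta_h}
\newcommand\HH{{\mathcal H}}
\newcommand\chm{\mathcal H^m}
\newcommand\FF[3]{{}_2F_1\Big(\begin{matrix}#1\\#2\end{matrix}\Big|#3\Big)}

\begin{document}

\title[A short proof of Moebius invariance]{A short proof of the Moebius invariance of the $H$-harmonic Dirichlet space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blaschke, Engli\v s and Youssfi found a Hilbert space of $H$-harmonic functions on the unit ball
of $\RR^n$ whose semi-inner product is Moebius invariant. We give a short proof of their theorem.
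The weights defining the space are, up to a constant, the ratios of the Taylor coefficients of
$(1-t)^{1-n}$ and $-\log(1-t)$. This implies that the logarithm of the Poisson kernel represents
point evaluations, and the invariance follows from the transformation rule for that logarithm.
The proof uses no special-function identities, derivative estimates or analytic continuation.
It also yields the reproducing kernel.
\end{abstract}

\maketitle

\section{Introduction}
Denote by $\bn$ the open unit ball of $\RR^n$, $n\ge2$. A function on $\bn$ is
\emph{$H$-harmonic} if it lies in the kernel of the hyperbolic Laplacian
$$ \Dh f(x) = (1-|x|^2)^2\Delta f(x) + 2(n-2)(1-|x|^2)\spr{x,\nabla f(x)} . $$
The Moebius self-maps of the ball act on such functions by composition. For $n=2$ this action
preserves the Dirichlet integral, and Stoll \cite[p.~180]{St} asked about an invariant Hilbert
space in higher dimensions. Blaschke, Engli\v s and Youssfi \cite{BEY} found one. Expand an
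$H$-harmonic function as $f=\sum_m f_m$, where $f_m$ is $H$-harmonic and its boundary value is a
spherical harmonic of degree~$m$. Their \emph{$H$-harmonic Dirichlet space} $\HH_\circ$ is defined
by the finiteness of
$$ \|f\|_\circ^2 = \kappa\sum_{m\ge1} w_m \|f_m\|_\pbn^2, \qquad w_m:=\frac{(n-1)_m}{(m-1)!}, $$
where $\kappa=1$ for even $n$ and $\kappa=2$ for odd~$n$. Their main theorem says that every
Moebius map preserves $\HH_\circ$ and its semi-inner product. Uniqueness of the invariant
semi-inner product was established later by Blaschke and Engli\v s~\cite{BE}, and \"Ureyen
\cite{Ur} has placed $\HH_\circ$ in a scale of Bergman--Besov spaces.

The proof in \cite{BEY} has three stages. The weights are obtained as residues of analytically
continued Bergman norms. Composition operators are then shown to be bounded by means of a
description of $\HH_\circ$ through derivatives, which rests on asymptotics for integrals of
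products of hypergeometric functions. Finally, the continued inner product is differentiated
along a family of Moebius maps.

The theorem can also be approached from the boundary. The numbers
$(n-2)!\,w_m=\Gamma(m+n-1)/\Gamma(m)$ are the eigenvalues of the conformally covariant operator
of order $n-1$ on the sphere, and the invariance of its quadratic form is classical
\cite{Be,Br}. One standard proof computes the eigenvalues of the kernels $|\zeta-\eta|^\lambda$
from an integral of Gegenbauer polynomials and then takes a limit in~$\lambda$. A compact
version, written for higher orders, is in \cite[\S2.1]{FKT}; see also \cite{CS} for the limiting
logarithmic kernel. Another proof uses commutation relations with conformal vector fields
\cite{BO}, after which one has to pass from the Lie algebra to the group.

The aim of this paper is a proof that needs none of these steps. Consider the function
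$$ b(x,\zeta) := \log\frac{1-|x|^2}{|x-\zeta|^2}, \qquad x\in\bn,\ \zeta\in\pbn, $$
for which $e^{(n-1)b}$ is the Poisson kernel of~$\Dh$. For $m\ge1$, the components of degree $m$
of $b$ and of $e^{(n-1)b}$ are both $H$-harmonic in~$x$, hence proportional. The factor can be
read off at $x=0$: it is the ratio of the coefficients of $t^m$ in $(1-t)^{1-n}$ and in
$-\log(1-t)$, which is~$w_m$. It follows that $b(a,\cdot)$ represents the functional
$f\mapsto f(a)-f(0)$. Moebius maps permute the differences $b(a,\cdot)-b(c,\cdot)$, and this gives
both the invariance of the space and that of its semi-inner product. No integral has to be evaluated.

The ingredients have precedents. Up to sign, $b$ is the Busemann function, and its differences
are well known as a cocycle for the Moebius group; see Julg's Chapter~3 in \cite{CCJJV}, and
\cite{Ni}. Comparing eigenfunctions of the same rotation type at the origin is familiar from the
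theory of generalized spherical functions \cite[Chapter~III]{He}. The resulting identity,
Lemma~\ref{key}, is known in another form (see Section~\ref{sec7}), and the Hilbert space step is
a standard use of reproducing kernels~\cite{Aro}. Our contribution is to prove that identity
directly and to derive the theorem from it. We have not found this argument in the literature.

Section~\ref{sec2} lists the textbook facts we use, and Sections~\ref{sec3} and~\ref{sec4} contain
the whole proof. The next two sections are supplements on which the proof does not depend:
Section~\ref{sec5} recovers the reproducing kernel, and Section~\ref{sec6} checks that the weights
$\kappa w_m$ are the residues by which they were introduced in~\cite{BEY}. We close with some
comments in Section~\ref{sec7}. No result of \cite{BEY} is assumed.

We write $(x)_m=x(x+1)\cdots(x+m-1)$. The measure $\sigma$ is the rotation-invariant probability
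measure on $\pbn$, and the subscript $\pbn$ marks the norm and inner product of $L^2(\pbn,d\sigma)$.

\section{Notation and preliminaries} \label{sec2}
The Moebius group of $\bn$ is generated by the orthogonal maps and by the involutions $\phi_a$,
$a\in\bn$, which exchange $0$ and~$a$. Each element $\phi$ is conformal near $\overline\bn$, maps
$\pbn$ onto itself, and satisfies $\Dh(f\circ\phi)=(\Dh f)\circ\phi$. If $|\phi'|$ denotes its
conformal factor, then
$$ 1-|\phi(x)|^2=|\phi'(x)|\,(1-|x|^2), \qquad |\phi(x)-\phi(y)|^2=|\phi'(x)|\,|\phi'(y)|\,|x-y|^2 $$
for $x,y\in\overline\bn$; see \cite{Ah,St}. Dividing these identities gives
\begin{equation} b(\phi(x),\phi(\zeta)) = b(x,\zeta)-\log|\phi'(\zeta)| . \label{coc} \end{equation}

Let $\chm$ be the space of spherical harmonics of degree~$m$. Then $L^2(\pbn,d\sigma)$ is the
orthogonal sum of the $\chm$, and $\chm$ is orthogonal to all polynomials of degree less than~$m$
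\cite[Chapter~5]{ABR}. We denote by $F_m$ the component in $\chm$ of $F\in L^2(\pbn,d\sigma)$.
Three further standard facts will be used.

\smallskip
\noindent(A) \emph{The Poisson integral} \cite[Chapters~4 and~5]{St}. The kernel
$$ P(x,\zeta) := \Big(\frac{1-|x|^2}{|x-\zeta|^2}\Big)^{n-1} $$
is $H$-harmonic in $x$ and has integral $1$ in~$\zeta$. For continuous~$F$, the function
$P[F](x):=\int_\pbn P(x,\zeta)F(\zeta)\,d\sigma(\zeta)$ is the only $H$-harmonic function that
extends continuously to $\overline\bn$ with boundary values~$F$.

\smallskip
\noindent(B) \emph{The series expansion} \cite[Theorem~6.3.1]{St}. Every $H$-harmonic $f$ is, in
exactly one way, a locally uniformly convergent sum
$$ f=\sum_{m\ge0}f_m, \qquad f_m(r\zeta)=r^mS_m(r^2)h_m(\zeta)=P[h_m](r\zeta), \qquad h_m\in\chm . $$
Here $S_m$ is a continuous function on $[0,1]$ with $S_m(1)=1$ and $S_m(0)\ne0$. Its explicit form
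is not needed before Section~\ref{sec6}.

\smallskip
\noindent(C) \emph{Rotation-invariant kernels} \cite[\S1.2]{DX}. If $\Phi$ is continuous on
$[-1,1]$ and $h\in\chm$, then $\xi\mapsto\int_\pbn\Phi(\spr{\xi,\zeta})h(\zeta)\,d\sigma(\zeta)$
is a constant multiple of $h$ on~$\pbn$. This is the qualitative part of the Funk--Hecke theorem;
the value of the constant plays no role.

\section{The $H$-harmonic Dirichlet space} \label{sec3}
As in \cite{BEY}, put
$$ \spr{f,g}_\circ := \kappa\sum_{m\ge1} w_m\spr{f_m,g_m}_\pbn , $$
and let $\HH_\circ$ consist of the $H$-harmonic $f$ with $\|f\|_\circ^2:=\spr{f,f}_\circ<\infty$.
For $F\in L^2(\pbn,d\sigma)$, the series $P[F]=\sum_mP[F_m]$ converges locally uniformly by the
Cauchy--Schwarz inequality, so it is the expansion (B) of~$P[F]$. Since $w_m\ge1$, the space
$\HH_\circ$ therefore consists exactly of the functions $P[F]$ with
$\sum_{m\ge1}w_m\|F_m\|_\pbn^2<\infty$. In particular, its quotient $\HH_\circ/\CC$ by the
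constants is a Hilbert space.

For $a\in\bn$, write $b_a:=b(a,\cdot)$ and $P_a:=P(a,\cdot)$, and define
$$ k_a := \kappa^{-1}P[b_a] . $$

\begin{proposition} \label{rep}
For every $a\in\bn$, the function $k_a$ belongs to $\HH_\circ$, and
$$ \spr{f,k_a}_\circ = f(a)-f(0) \qquad\text{for all } f\in\HH_\circ . $$
\end{proposition}

The proposition comes from the following identity.

\begin{lemma} \label{key}
For all $m\ge1$ and $a\in\bn$, we have $(P_a)_m = w_m\,(b_a)_m$.
\end{lemma}

\begin{proof}
Fix $h\in\chm$. We must show that
$$ v(x) := \int_\pbn \big(P(x,\zeta)-w_m b(x,\zeta)\big)\,h(\zeta)\,d\sigma(\zeta) $$
vanishes identically.

Apply $\Dh$ to \eqref{coc} in the variable~$x$, with $\phi=\phi_a$, and set $x=0$. This gives
$(\Dh b)(a,\phi_a(\zeta))=(\Dh b)(0,\zeta)$. By rotational symmetry the right-hand side does not
depend on~$\zeta$, so $\Dh b$ is constant on $\bn\times\pbn$. As $h$ has mean zero, $v$ is
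$H$-harmonic. By~(C), each function $v(r\,\cdot)$, $0<r<1$, is a multiple of~$h$. Hence the
expansion (B) of $v$ has just one term:
$$ v(r\xi)=c\,r^mS_m(r^2)h(\xi) \qquad\text{for some } c\in\CC. $$
Since $S_m(0)\ne0$, it suffices to prove that $v(x)=O(|x|^{m+1})$ as $x\to0$.

Put $q=(1-|x|^2)/(1+|x|^2)$ and $t=2\spr{x,\zeta}/(1+|x|^2)$. Then
$(1-|x|^2)/|x-\zeta|^2=q/(1-t)$, so
$$ P(x,\zeta) = q^{n-1}\sum_{j\ge0}\frac{(n-1)_j}{j!}\,t^j, \qquad
 b(x,\zeta) = \log q+\sum_{j\ge1}\frac{t^j}j . $$
The term $\log q$ and the terms with $j<m$ are polynomials in $\zeta$ of degree less than~$m$, and
contribute nothing to~$v$. The terms with $j>m$ add up to $O(|x|^{m+1})$, uniformly in~$\zeta$,
because $|t|\le2|x|$. Finally, the coefficient of $t^m$ in $P-w_mb$ is
$$ q^{n-1}\frac{(n-1)_m}{m!}-\frac{w_m}m = (q^{n-1}-1)\frac{(n-1)_m}{m!} = O(|x|^2). $$
Thus $v(x)=O(|x|^{m+1})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rep}]
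By the lemma and Parseval's identity, every $F\in L^2(\pbn,d\sigma)$ satisfies
$$ \sum_{m\ge1} w_m\spr{F_m,(b_a)_m}_\pbn = \sum_{m\ge1}\spr{F_m,(P_a)_m}_\pbn = P[F](a)-P[F](0). $$
The choice $F=b_a$ shows that $k_a\in\HH_\circ$. For $f=P[F]\in\HH_\circ$, the left-hand side is
$\spr{f,k_a}_\circ$.
\end{proof}

\section{Moebius invariance} \label{sec4}
\begin{theorem} \label{main}
Let $\phi$ be any Moebius map of $\bn$ and let $f,g\in\HH_\circ$. Then $f\circ\phi$ and
$g\circ\phi$ belong to $\HH_\circ$, and
$$ \spr{f\circ\phi,g\circ\phi}_\circ=\spr{f,g}_\circ . $$
\end{theorem}

\begin{proof}
Let $\psi=\phi^{-1}$. Subtracting \eqref{coc} at $x=\psi(0)$ from \eqref{coc} at $x=\psi(a)$, and
using $b_0=0$, we obtain $b_a\circ\phi=b_{\psi(a)}-b_{\psi(0)}$ on~$\pbn$. By the uniqueness
in~(A),
\begin{equation} k_a\circ\phi = k_{\psi(a)}-k_{\psi(0)} . \label{kk} \end{equation}
So $k_a\circ\phi\in\HH_\circ$, and Proposition~\ref{rep} gives
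\begin{equation} \spr{u,k_a\circ\phi}_\circ = u(\psi(a))-u(\psi(0)) \qquad\text{for all } u\in\HH_\circ .
 \label{uk} \end{equation}
Taking $u=k_c\circ\phi$ with $c\in\bn$, we find
$$ \spr{k_c\circ\phi,k_a\circ\phi}_\circ = k_c(a)-k_c(0) = \spr{k_c,k_a}_\circ . $$
By Proposition~\ref{rep}, only constants are orthogonal to all the~$k_a$, so the $k_a$ span a dense
subspace of $\HH_\circ/\CC$. Therefore $k_a\mapsto k_a\circ\phi$ extends to a linear isometry $T$
of $\HH_\circ/\CC$ into itself.

Given $f\in\HH_\circ$, let $u\in\HH_\circ$ represent~$Tf$. By \eqref{uk}, for every $a\in\bn$,
$$ u(\psi(a))-u(\psi(0)) = \spr{Tf,Tk_a}_\circ = \spr{f,k_a}_\circ = f(a)-f(0). $$
Putting $a=\phi(x)$ shows that $f\circ\phi-u$ is constant. Hence $f\circ\phi$ lies in $\HH_\circ$
and represents~$Tf$. Since $T$ preserves inner products, the theorem follows.
\end{proof}

Composition with $\phi$ is also bounded for the norm $\|f\|_\circ+|f(0)|$, because
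$|f(\phi(0))|\le|f(0)|+\|k_{\phi(0)}\|_\circ\|f\|_\circ$ by Proposition~\ref{rep}.

\section{Reproducing kernel} \label{sec5}
By Proposition~\ref{rep}, the subspace $\{f\in\HH_\circ: f(0)=0\}$ has the reproducing kernel
$K_\circ(x,y)=k_y(x)-k_y(0)$. To put it in closed form, let
$$ \Lambda(t) := \int_0^t \tau^{-n/2}(1-\tau)^{n-2}\int_0^\tau \rho^{n/2-1}(1-\rho)^{-n}\,d\rho\,d\tau . $$
This function is real-analytic on $[0,1)$.

\begin{corollary} For all $x,y\in\bn$,
$$ K_\circ(x,y) = \frac{n-1}\kappa\,\big[\Lambda(|x|^2)+\Lambda(|y|^2)-\Lambda(|\phi_x(y)|^2)\big]. $$
\end{corollary}

\begin{proof}
Let $D(a):=-\int_\pbn b_a\,d\sigma=-\kappa k_a(0)$. Evaluating \eqref{kk} at the origin, with
$\phi=\phi_x$ and $a=y$, gives $k_y(x)=k_{\phi_x(y)}(0)-k_x(0)$. Hence
$$ \kappa K_\circ(x,y)=D(x)+D(y)-D(\phi_x(y)). $$
We know that $\Dh b$ is constant. Its value is $-4(n-1)$, as one sees at $x=0$ from
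$b(x,\zeta)=2\spr{x,\zeta}+2\spr{x,\zeta}^2-2|x|^2+O(|x|^3)$. Thus $\Dh D=4(n-1)$. On the other
hand, with $t=|x|^2$,
$$ \Dh[\Lambda(|x|^2)] = 4t^{1-n/2}(1-t)^n\big(t^{n/2}(1-t)^{2-n}\Lambda'(t)\big)' = 4 . $$
So $D(x)-(n-1)\Lambda(|x|^2)$ is radial, $H$-harmonic and zero at the origin. By~(B), it vanishes
identically.
\end{proof}

The function called $f_n$ in \cite[Section~6]{BEY} equals $\frac n2\Lambda$, so this is the formula
given there, apart from the factor $1/\kappa$. That factor is absent from the arXiv text of
\cite{BEY}, but it is needed for odd $n$ if the weights are taken to be~$\kappa w_m$.

\section{Analytic continuation} \label{sec6}
The radial factors in (B) are
$$ S_m(t)=\frac{(n-1)_m}{(\frac n2)_m}\,\FF{m,\ 1-\frac n2}{m+\frac n2}t . $$
Fix $m$. For $s>-1$ and continuous $E$ on $[0,1]$, set
$$ M_s[E] := c(s)\int_0^1 t^{m+\frac n2-1}(1-t)^sE(t)\,dt, \qquad
 c(s):=\frac{\Gamma(\frac n2+s+1)}{\Gamma(\frac n2)\Gamma(s+1)}, $$
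and let $I_m(s):=M_s[S_m^2]$. Integration in polar coordinates shows that
$\sum_mI_m(s)\|f_m\|_\pbn^2$ is the squared norm of $f$ with respect to the probability measure
proportional to $(1-|x|^2)^s\,dx$. Note that $I_0\equiv1$. The next statement is
\cite[Proposition~1]{BEY}. Our proof starts from the same integral \eqref{mom} as theirs, but
avoids the series that follow it there.

\begin{proposition}
For $m\ge1$, the function $I_m$ continues meromorphically to~$\CC$, and has a simple pole at
$s=-n$ with residue $\kappa w_m$.
\end{proposition}

\begin{proof}
The power series of $S_m$ converges absolutely at $t=1$. Termwise integration and Gauss's formula
${}_2F_1(\alpha,\beta;\gamma;1)=\Gamma(\gamma)\Gamma(\gamma-\alpha-\beta)/
(\Gamma(\gamma-\alpha)\Gamma(\gamma-\beta))$ give
\begin{equation} M_s[S_m] = \frac{(n-1)_m}{(\frac n2+s+1)_m}\,\FF{m,\ 1-\frac n2}{m+\frac n2+s+1}1
 = \frac{(n-1)_m}{(n+s)_m} . \label{mom} \end{equation}
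This has a simple pole at $s=-n$ with residue~$w_m$.

If $n$ is even, then $S_m(t)=\sum_{j=0}^{n/2-1}a_j(1-t)^j$ with $a_0=1$. Substituting this for one
factor of $S_m^2$, we get from \eqref{mom}
$$ I_m(s)=\sum_{j=0}^{n/2-1}a_j\,\frac{(s+1)_j}{(\frac n2+s+1)_j}\,\frac{(n-1)_m}{(n+s+j)_m} . $$
Only the term $j=0$ is singular at $s=-n$, so the residue is~$w_m$.

If $n$ is odd, then near $t=1$ we have $S_m=A+B\log(1-t)$, where $A$ and $B$ are holomorphic,
$A(1)=1$, and $B$ vanishes at $1$ to order at least $n-1$ \cite[\S2.10~(12)]{Er}. Hence
$$ S_m^2-2S_m = (A^2-2A)+2(A-1)B\log(1-t)+B^2\log^2(1-t), $$
and the coefficients of both logarithmic terms vanish to order at least~$n$. Split the integral in
$M_s[S_m^2-2S_m]$ at a point $t_0$ close to~$1$. The part over $(0,t_0)$ is entire in~$s$. On
$(t_0,1)$, expansion in powers of $1-t$ shows that all three terms continue meromorphically
to~$\CC$. The first has at most simple poles, and the other two are holomorphic for
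$\operatorname{Re}s>-n-1$. Since $n$ is odd, $c(-n)=0$. Therefore $I_m(s)-2M_s[S_m]$ is holomorphic
at $s=-n$, and the residue of $I_m$ is~$2w_m$.
\end{proof}

\section{Concluding remarks} \label{sec7}
Let $\mathcal A$ be the operator on $\pbn$ that acts on $\chm$ as $\Gamma(m+n-1)/\Gamma(m)$ and
kills constants. Since $b_a=\log|\phi_a'|$ on the sphere, Lemma~\ref{key} can be written as
$$ \mathcal Ab_a+(n-2)! = (n-2)!\,e^{(n-1)b_a} . $$
This is the known equation expressing that a Moebius pull-back of the round metric has constant
$Q$-curvature; see \cite{Br} for background. It is usually deduced from the conformal covariance
of~$\mathcal A$. Sections~\ref{sec3} and~\ref{sec4} run in the opposite direction, and so they also
give an elementary proof that the quadratic form of $\mathcal A$ is conformally invariant on the
Sobolev space $H^{(n-1)/2}(\pbn)$.

The description of $\HH_\circ$ by square-integrability of derivatives in \cite[Section~4]{BEY} is a
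separate result, which we have neither used nor reproved. A more general version can be found
in~\cite{Ur}.

\end{document}
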